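\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of fractional smoothness]{A short proof of the fractional smoothness
of polynomial images of log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosov proved that the distribution of a non-constant polynomial of degree $d$ under a log-concave
measure has a density of Nikol'skii--Besov smoothness $1/d$, with a dimension-free bound.
We give a short elementary proof, with an explicit constant of the optimal order in $d$.
The test function is cut at one point, after which the problem localizes to segments.
\end{abstract}

\maketitle

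\section*{Introduction}

The distribution $\mu\circ f^{-1}$ of a polynomial $f$ under a log-concave measure $\mu$
obeys a number of estimates in which the dimension plays no role.
The best known are the comparison of moments and the Carbery--Wright inequality
(see \cite{Bobk, CarWr, NSV}). Kosov \cite{Kos18} showed that there is also a dimension-free
smoothness estimate: if $f$ has degree $d$ and variance $\sigma_f^2>0$, then
$\mu\circ f^{-1}$ has a density $\rho_f$, and
\begin{equation}\label{main}
\sigma_f^{1/d}\int_{\mathbb{R}}|\rho_f(t+h)-\rho_f(t)|\,dt\le C(d)|h|^{1/d}
\quad\forall\, h\in\mathbb{R}.
\end{equation}
He later proved in \cite{Kos25} that $C(d)$ can be taken linear in $d$, which led to the solution
of a problem of Carbery and Wright on oscillatory integrals.

In this note we give a new proof of \eqref{main}, for measures on arbitrary locally convex spaces
and with $C(d)=200d$ (Theorem \ref{t4.1} and Corollary \ref{c4.1}).
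We also recover the bound from \cite{Kos18} for the total variation distance by the power $1/(d+1)$
of the Fortet--Mourier distance (Corollary \ref{c4.2}); earlier bounds of this kind
for Gaussian measures are in \cite{NP, BKZ}.
Apart from the numerical constants, these statements are Kosov's. Our contribution is the proof.

The arguments in \cite{Kos18} and \cite{Kos25} have two stages.
The first is a dimension-dependent estimate for isotropic measures. It relies on
the Carbery--Wright inequality, the Poincar\'e inequality, Krugova's formula for the derivative of
a log-concave measure, and bounds for isotropic constants and for the decay of isotropic densities.
The second stage removes the dimension by localization with several constraints \cite{FrGue2}.
The related papers \cite{Kos21, KosZh} have the same two stages.
Several constraints are used because a lower bound for the variance involves two integrals,
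while localization to a segment preserves only one besides the integral being estimated.
If one preserves only $\int f^2d\mu$, then $f$ may be constant on the resulting segment.

We avoid this difficulty by the following observation.
Suppose that the test function $\psi$ in $\int\psi(f)\,d\mu$ vanishes on $(0,\infty)$,
and preserve the single integral $\int f_+^2\,d\mu$, where $f_+=\max\{f,0\}$.
A segment on which $f$ stays positive contributes nothing.
On any other segment $f$ takes a nonpositive value, so $f_+$ bounds its oscillation from below.
A general test function splits into two such one-sided pieces, and the cutting point can be chosen
so that each side carries at least half of the variance.
Thus only polynomials in one variable have to be studied, and the whole first stage disappears,
together with the results it relies on. In particular, the Carbery--Wright inequality
(with the variance) becomes a consequence of the argument, and no comparison of moments of
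polynomials is needed.

The note has four sections. Section~1 fixes the notation and recalls two classical tools,
a Remez-type inequality and the localization lemma in its basic form. Both are short enough
to be proved in full. In Section~2 we obtain the one-sided estimate on the real line,
starting from the standard van der Corput argument (see \cite{CCW}, and \cite[Section~3]{Kos25}
for its use in the present problem).
In Section~3 we pass to $\mathbb{R}^n$ by localization, as was done for moments and sublevel sets
in \cite{Bobk, CarWr, NSV}, and we join the two sides. This completes the main part of the proof.
Section~4 contains the infinite-dimensional statement and its consequences.

\section{Preliminaries}

We write $\lambda$ for Lebesgue measure on $\mathbb{R}$, and $t_\pm=\max\{\pm t,0\}$.
Throughout, $d\ge1$ is an integer.
The norm in $L^q(\mu)$ is denoted by $\|\cdot\|_q$, the uniform norm by $\|\cdot\|_\infty$,
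and the variance of $f$ under $\mu$ by $\sigma_f^2$.

A probability measure on $\mathbb{R}^n$ is \emph{log-concave} if, on some affine subspace,
it has a density $e^{-V}$ with $V$ convex and valued in $(-\infty,+\infty]$.
Dirac measures are included. This class is closed under normalized restrictions to convex sets of
positive measure and under weak limits (see \cite{Bor}), and its members have finite moments.
A Radon probability measure $\mu$ on a locally convex space $E$ is log-concave if all its
finite-dimensional continuous linear images are.
In that case $\mathcal{P}^d(\mu)$ stands for the $L^2(\mu)$-closure of the functions
$g(\ell_1,\ldots,\ell_n)$, where $n\in\mathbb{N}$, $\ell_i\in E^*$, and $g$ is a polynomial
of degree at most~$d$.

Let $C_b^\infty(\mathbb{R})$ be the space of smooth functions that are bounded together with all
their derivatives. For a signed measure $\nu$ on $\mathbb{R}$, the total variation norm
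$\|\nu\|_{\rm TV}$ is the supremum of $\int u\,d\nu$ over $u\in C_b^\infty(\mathbb{R})$ with
$\|u\|_\infty\le1$. The Fortet--Mourier norm $\|\nu\|_{\rm FM}$ is obtained by requiring also
$\|u'\|_\infty\le1$. We put $\nu_h(A)=\nu(A-h)$.
For $0<\alpha<1$, the Nikol'skii--Besov class $B^\alpha_{1,\infty}$ consists of all
$\rho\in L^1(\mathbb{R})$ with $\|\rho(\cdot+h)-\rho\|_{L^1}=O(|h|^\alpha)$.

For $h>0$, our class of test functions $\mathcal{T}_h$ consists of all Borel functions
$\psi\colon\mathbb{R}\to[-1,1]$ such that
$$
\biggl|\int_a^b\psi(t)\,dt\biggr|\le h\quad\text{for all } a<b .
$$
It is preserved by changes of sign, shifts and reflections.
It is also preserved by multiplication by the indicator of a half-line, which is what allows us to
cut a test function.

The first tool is the Remez inequality \cite{Rem} with a non-optimal constant.
The proof by interpolation is well known.

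\begin{theorem}\label{t1.1}
Let $q$ be a polynomial on $\mathbb{R}$ of degree at most $k\ge0$, let $J$ be a compact interval,
and let $S\subset J$ be a compact set with $\lambda(S)>0$. Then
$$
\max_J|q|\le\Bigl(\frac{2e\lambda(J)}{\lambda(S)}\Bigr)^k\max_S|q| .
$$
\end{theorem}

\begin{proof}
We may assume that $k\ge1$. The $1$-Lipschitz function $x\mapsto\lambda(S\cap(-\infty,x])$ maps
$S$ onto $[0,\lambda(S)]$. Hence there are $x_0,\ldots,x_k\in S$ with
$|x_i-x_j|\ge|i-j|\lambda(S)/k$. Lagrange interpolation at these points gives
$$
\max_J|q|\le\max_S|q|\sum_{j=0}^k\frac{(k\lambda(J)/\lambda(S))^k}{j!\,(k-j)!}
=\frac{k^k}{k!}\Bigl(\frac{2\lambda(J)}{\lambda(S)}\Bigr)^k\max_S|q| ,
$$
and $k^k\le e^kk!$.
\end{proof}

The second tool is the localization lemma of Lov\'asz and Simonovits \cite{LS} (see also \cite{KLS}).
The formulation and the extremal argument below follow Fradelizi and Gu\'edon \cite{FrGue}.

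\begin{theorem}\label{t1.2}
Let $\mu$ be a log-concave measure on a compact convex set $K\subset\mathbb{R}^n$, and let $F,G$ be
bounded upper semicontinuous functions on $K$. Then there is a log-concave measure $\nu$,
supported on a segment or a point of $K$, such that
$$
\int F\,d\nu\ge\int F\,d\mu,\qquad\int G\,d\nu\ge\int G\,d\mu .
$$
\end{theorem}

\begin{proof}
The log-concave measures $\nu$ on $K$ with $\int F\,d\nu\ge\int F\,d\mu$ form a weakly compact set
$\mathcal{M}$ containing $\mu$. The maximizers of $\int G\,d\nu$ over $\mathcal{M}$ form a nonempty
compact set $\mathcal{M}_0$. Take $\nu\in\mathcal{M}_0$ whose barycenter is farthest from the origin.

Suppose that the support of $\nu$ has dimension at least two. Choose a point $z$ in its relative
interior and orthonormal vectors $e_1,e_2$ parallel to its affine hull. Let $\nu^\theta$ be the
normalized restriction of $\nu$ to the half-space
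$\{x\colon (x-z,e_1\cos\theta+e_2\sin\theta)>0\}$, whose boundary has $\nu$-measure zero.
The difference $\int F\,d\nu^\theta-\int F\,d\nu^{\theta+\pi}$ is continuous in $\theta$ and takes
opposite values at $0$ and $\pi$, so it vanishes for some $\theta$.
Since $\nu$ is a proper convex combination of $\nu^\theta$ and $\nu^{\theta+\pi}$, both measures
belong to $\mathcal{M}$, and then both belong to $\mathcal{M}_0$.
Their barycenters are distinct, so one of them is farther from the origin than that of $\nu$.
This is a contradiction.
\end{proof}

\section{A one-sided estimate on the real line}

We begin with Lebesgue measure on an interval. It is important that the oscillation of the
polynomial may be measured on a larger interval than the one over which we integrate.

\begin{lemma}\label{lem2.1}
Let $p$ be a polynomial on $\mathbb{R}$ of degree at most $d$, let $\psi\in\mathcal{T}_h$, and let
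$I\subset J$ be compact intervals. Then, for all $x,y\in J$,
$$
|p(x)-p(y)|^{1/d}\,\biggl|\int_I\psi(p)\,d\lambda\biggr|\le13\,h^{1/d}\lambda(J).
$$
\end{lemma}

\begin{proof}
Let $A=|\int_I\psi(p)\,d\lambda|$; we may assume that $A>0$. Put
$$
\varepsilon=4dh/A,\qquad S=\{s\in I\colon|p'(s)|\le\varepsilon\}.
$$
Since $p'$ has at most $d$ intervals of monotonicity, $I\setminus S$ splits into at most $2d$
intervals on each of which $p'$ is monotone and of constant sign.
On such an interval write $\psi(p)=|p'|^{-1}\cdot\psi(p)|p'|$.
The first factor is positive, monotone and at most $1/\varepsilon$.
By the substitution $t=p(s)$, the integral of the second factor over any subinterval is at most $h$
in absolute value. By the second mean value theorem, each of these intervals contributes at most
$h/\varepsilon$ to $A$. Hence
$$
A\le\lambda(S)+2dh/\varepsilon=\lambda(S)+A/2,
$$
that is, $\lambda(S)\ge A/2$. Theorem \ref{t1.1} applied to $p'$ now gives
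$$
|p(x)-p(y)|\le\lambda(J)\max_J|p'|
\le\lambda(J)\,\varepsilon\Bigl(\frac{4e\lambda(J)}{A}\Bigr)^{d-1}
=\frac{dh}{e}\Bigl(\frac{4e\lambda(J)}{A}\Bigr)^{d}.
$$
It remains to note that $4e(d/e)^{1/d}\le4e\cdot e^{1/e^2}<13$.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $\mu$ be a log-concave measure on $\mathbb{R}$ with compact support, let $p$ be a polynomial of
degree at most $d$, and let $\psi\in\mathcal{T}_h$ vanish on $(0,\infty)$. Then
$$
\|p_+\|_2^{1/d}\,\biggl|\int\psi(p)\,d\mu\biggr|\le33\,d\,h^{1/d}.
$$
\end{lemma}

\begin{proof}
For a Dirac measure one of the two factors on the left is zero.
Otherwise $\mu$ has an upper semicontinuous log-concave density $w$, and after a shift we may assume
that $M:=\max w=w(0)$. The sets $I_r=\{w\ge r\}$, $0<r\le M$, are compact intervals containing $0$.
We claim that, for every $x\in\mathbb{R}$,
$$
p_+(x)^{1/d}\,\biggl|\int_{I_r}\psi(p)\,d\lambda\biggr|\le13\,h^{1/d}\bigl(\lambda(I_r)+|x|\bigr).
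$$
Indeed, if the integral is not zero, then $p(y)\le0$ for some $y\in I_r$.
In this case $p_+(x)\le|p(x)-p(y)|$, and we apply Lemma \ref{lem2.1} with $J$ the convex hull of
$I_r\cup\{x\}$.

Now integrate over $r\in(0,M]$. Since $w$ is the integral in $r$ of the indicators of the sets $I_r$,
and $\int_0^M\lambda(I_r)\,dr=1$, we obtain
\begin{equation}\label{2.1}
p_+(x)^{1/d}\,\biggl|\int\psi(p)\,d\mu\biggr|\le13\,h^{1/d}(1+M|x|)\quad\forall\,x\in\mathbb{R}.
\end{equation}

It remains to bound the moments of $M|x|$, which is standard.
For $x,y\ge0$, log-concavity gives $Mw(x+y)\le w(x)w(y)$.
Integrating in $y$, we get $M\mu([x,\infty))\le w(x)$. Therefore, for $k\ge1$,
$$
\int_0^\infty x^kw(x)\,dx=k\int_0^\infty x^{k-1}\mu([x,\infty))\,dx
\le\frac kM\int_0^\infty x^{k-1}w(x)\,dx .
$$
The negative half-line is treated in the same way, so $\int(M|x|)^k\,d\mu\le k!$ by induction.
In particular, $\|Mx\|_{2d}\le((2d)!)^{1/(2d)}\le d+1/2$.
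Taking the norm in $L^{2d}(\mu)$ of both sides of \eqref{2.1}, we obtain the assertion with the
constant $13(d+3/2)\le33d$.
\end{proof}

\section{Passage to several variables}

The left-hand side in Lemma \ref{lem2.2} involves only two integrals, so
Theorem \ref{t1.2} carries the estimate to any dimension. We then apply it to $f$ and to $-f$.

\begin{theorem}\label{t3.1}
Let $\mu$ be a log-concave measure on $\mathbb{R}^n$, let $f$ be a polynomial of degree at most $d$,
and let $\psi\in\mathcal{T}_h$ be continuous. Then
\begin{equation}\label{3.1}
\sigma_f^{1/d}\,\biggl|\int\psi(f)\,d\mu\biggr|\le100\,d\,h^{1/d}.
\end{equation}
\end{theorem}

\begin{proof}
Restricting $\mu$ to large balls and passing to the limit, we may assume that its support is compact.
We first show that
\begin{equation}\label{3.2}
\|f_+\|_2^{1/d}\int\chi(f)\,d\mu\le33\,d\,h^{1/d}
\end{equation}
for every upper semicontinuous $\chi\in\mathcal{T}_h$ that vanishes on $(0,\infty)$.
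We may assume that the integral is positive. By Theorem \ref{t1.2} with $F=f_+^2$ and $G=\chi(f)$,
we can replace $\mu$ with a log-concave measure on a segment or a point without decreasing either
factor on the left. On a line, $f$ is a polynomial in one variable of degree at most $d$.
So \eqref{3.2} follows from Lemma \ref{lem2.2}.

By continuity, there is $m\in\mathbb{R}$ with $\|(f-m)_+\|_2=\|(f-m)_-\|_2$.
Replacing $f$ with $f-m$ and $\psi$ with $\psi(\cdot+m)$, we may assume that $m=0$. Then
$$
\|f_+\|_2^2=\|f_-\|_2^2=\tfrac12\|f\|_2^2\ge\tfrac12\sigma_f^2 .
$$
Changing the sign of $\psi$ if necessary, we may also assume that $\int\psi(f)\,d\mu\ge0$.

Define $\chi_1(t)=\psi(t)$ and $\chi_2(t)=\psi(-t)$ for $t<0$, and let both functions equal $1$ at
$t=0$ and $0$ for $t>0$. They are upper semicontinuous, belong to $\mathcal{T}_h$, and satisfy
$$
\psi(t)\le\chi_1(t)+\chi_2(-t)\quad\forall\,t\in\mathbb{R}.
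$$
Adding the inequalities \eqref{3.2} for the pairs $(f,\chi_1)$ and $(-f,\chi_2)$, we get
$$
\sigma_f^{1/d}\int\psi(f)\,d\mu\le2^{1/(2d)}\|f_+\|_2^{1/d}\int\psi(f)\,d\mu
\le66\sqrt2\,d\,h^{1/d}\le100\,d\,h^{1/d}. \qedhere
$$
\end{proof}

\begin{remark}
For the uniform distribution $\mu$ on a convex body $K\subset\mathbb{R}^n$, the factor $d$ in
\eqref{3.1} can be replaced with $\min\{d,n\}$. This was proved in \cite{Kos25}, and it also follows
from \eqref{2.1}. Shift $f$ and $\psi$ so that $\max_Kf=-\min_Kf=:D$; then $D\ge\sigma_f$.
Polar coordinates centered at a maximum point of $f$ represent $\mu$ as a mixture of measures on
segments with densities $ns^{n-1}R^{-n}$, $0\le s\le R$. For such a density $M=n/R$, and the center
lies at distance $R$ from the mode. Hence \eqref{2.1} gives
$D^{1/d}|\int\chi_1(f)\,d\mu|\le13(n+1)h^{1/d}$. The same holds for $(-f,\chi_2)$, so
\eqref{3.1} is true with the constant $26(n+1)$. The test functions
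$\psi(t)=\cos(\xi t+\theta)\in\mathcal{T}_{2/|\xi|}$ then give the bound for oscillatory integrals
conjectured in \cite{CarWr}.
\end{remark}

\section{Smoothness of the distributions of polynomials}

In this section $\mu$ is a Radon log-concave measure on a locally convex space $E$.
After a passage to the limit, the main results follow from suitable choices of $\psi$.
The next theorem contains Theorems 4.1 and 5.1 of \cite{Kos18}.

\begin{theorem}\label{t4.1}
Inequality \eqref{3.1} holds for every $f\in\mathcal{P}^d(\mu)$ and every continuous
$\psi\in\mathcal{T}_h$. In particular, if $\varphi\in C_b^\infty(\mathbb{R})$ and
$\|\varphi\|_\infty\le1$, then
$$
\sigma_f^{1/d}\int\varphi'(f)\,d\mu\le200\,d\,\|\varphi'\|_\infty^{1-1/d}.
$$
\end{theorem}

\begin{proof}
For $f=g(\ell_1,\ldots,\ell_n)$, apply Theorem \ref{t3.1} to the image of $\mu$ under
$(\ell_1,\ldots,\ell_n)$. Since $\psi$ is bounded and continuous, the left-hand side of \eqref{3.1}
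depends continuously on $f\in L^2(\mu)$. This proves the first assertion.
For the second, we may assume that $\varphi$ is not constant and take
$\psi=\varphi'/\|\varphi'\|_\infty$, $h=2/\|\varphi'\|_\infty$.
\end{proof}

\begin{corollary}\label{c4.1}
Let $f\in\mathcal{P}^d(\mu)$ and $\nu=\mu\circ f^{-1}$. Then, for every $h\in\mathbb{R}$ and every
Borel set $A\subset\mathbb{R}$,
$$
\sigma_f^{1/d}\|\nu_h-\nu\|_{\rm TV}\le200\,d\,|h|^{1/d},\qquad
\sigma_f^{1/d}\nu(A)\le100\,d\,\lambda(A)^{1/d}.
$$
Thus, if $\sigma_f>0$, then $\nu$ has a density $\rho_f$ satisfying \eqref{main} with $C(d)=200d$.
This density belongs to $B^{1/d}_{1,\infty}$ if $d\ge2$ and has bounded variation if $d=1$.
\end{corollary}

\begin{proof}
Let $h\ne0$, $u\in C_b^\infty(\mathbb{R})$, $\|u\|_\infty\le1$, and
$\psi(t)=\frac12(u(t+h)-u(t))$. Then
$$
\int_a^b\psi\,dt=\frac12\int_b^{b+h}u\,dt-\frac12\int_a^{a+h}u\,dt ,
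$$
so $\psi\in\mathcal{T}_{|h|}$. Since $\int u\,d(\nu_h-\nu)=2\int\psi(f)\,d\mu$,
Theorem \ref{t4.1} gives the first estimate.

It suffices to prove the second estimate for nonempty compact $A$.
Apply Theorem \ref{t4.1} to $\psi_k=(1-k\operatorname{dist}(\cdot,A))_+$ with
$h=\int\psi_k\,d\lambda$, and let $k\to\infty$.
\end{proof}

\begin{remark}
As is known from \cite{CarWr, Kos25}, neither the exponent $1/d$ nor the linear growth of the constant
can be improved. For example, if $\mu$ has density $e^{-x}$ on $[0,\infty)$ and $f(x)=x^d$, then
$\sigma_f^{1/d}\ge(d!)^{1/d}\ge d/e$, while $\nu([0,h])\sim h^{1/d}$ as $h\to0$.
\end{remark}

\begin{corollary}\label{c4.2}
Let $f,g\in\mathcal{P}^d(\mu)$ have positive variances, and put
$B=100\,d\,(\sigma_f^{-1/d}+\sigma_g^{-1/d})$. Then
$$
\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}\le
(2+2B)\,\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm FM}^{1/(d+1)} .
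$$
\end{corollary}

\begin{proof}
We use the usual smoothing argument (cf.\ \cite{NP, BKZ}).
Let $\eta=\mu\circ f^{-1}-\mu\circ g^{-1}$ and $\delta=\|\eta\|_{\rm FM}\le2$.
Given $u\in C_b^\infty(\mathbb{R})$ with $\|u\|_\infty\le1$ and $0<\varepsilon\le2$, put
$u_\varepsilon(t)=\int_0^1u(t+\varepsilon s)\,ds$.
Then $\|u_\varepsilon\|_\infty\le1$ and $\|u_\varepsilon'\|_\infty\le2/\varepsilon$.
By Corollary \ref{c4.1},
$$
\int u\,d\eta=\int u_\varepsilon\,d\eta+\int(u-u_\varepsilon)\,d\eta
\le2\delta/\varepsilon+2B\varepsilon^{1/d}.
$$
Take $\varepsilon=\delta^{d/(d+1)}$, or let $\varepsilon\to0$ if $\delta=0$.
\end{proof}

\begin{remark}
The $L^p$-estimates of \cite[Section~5]{Kos18} follow by the argument given there.
Let $d\ge2$, let $B$ be as above, let $v$ be $\rho_f$ or $|\rho_f-\rho_g|$, and put
$T=\int v\,d\lambda$. Corollary \ref{c4.1} gives $\int_Av\,d\lambda\le B\lambda(A)^{1/d}$, whence
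$\lambda(v>t)\le\min\{T/t,(B/t)^{d/(d-1)}\}$. Integrating against $pt^{p-1}dt$, we obtain
$$
\|v\|_{L^p(\mathbb{R})}\le C(d,p)\,B^{d(1-1/p)}\,T^{1-d(1-1/p)},\qquad1<p<\frac d{d-1}.
$$
\end{remark}

\end{document}
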